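# Conics on smooth octic K3-surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth octic $K3$-surface in $\mathbb P^5$ contains at most 176 conics, and that this bound is sharp in every characteristic other than 2. Over $\mathbb C$, exactly three octics have more than 144 conics, and none of them contains a line.

## 1. Introduction

The ground field $\Bbbk$ is algebraically closed and $\operatorname{char}\Bbbk\ne2$. An *octic* is a smooth $K3$-surface $X\subset\mathbb P^5$ of degree 8, embedded by a complete linear system. A *conic* is either a smooth plane conic or a pair of distinct intersecting lines. The number of conics on $X$ is denoted by $W=W(X)$.

### 1.1. Principal results

The problem of counting conics on $K3$-surfaces goes back to the quartics of Barth and Bauer [2, 3]. Let $N_{2n}(2)$ be the maximal number of smooth conics on a smooth complex $K3$-surface of degree $2n$. It equals 24 for large $n$ (Rams and Schütt [17]). Degtyarev showed that $N_6(2)=285$ [8] and $N_4(2)=800$ [10], by computer-aided searches in Niemeier lattices.

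For octics, he proved in [9] that $W\le176$ within a three-parameter family of Kummer surfaces. He conjectured that $N_8(2)=176$, and also that there is a smaller threshold $N_8^*(2)$ such that an octic with more conics has no lines. The values $N_8(2)=176$ and $N^*_8(2)=136$ are announced in [10, §1.1] for a forthcoming paper. We know of no published proof, and the second value needs a correction (see Corollary 1.3).

In positive characteristic such maxima may grow. A quartic can have 112 lines instead of 64 [16], and an octic can have 38 lines instead of 36 [11]. We prove the conjectured bound for conics and show that it does not grow, even for supersingular surfaces.

For $t\in\Bbbk^\times$ with $t^6\ne1$, let $Y_t$ be the octic
$$w_0^2+w_1^2+t(w_4^2-w_5^2)=w_2^2+w_3^2+t(w_0^2-w_1^2)=w_4^2+w_5^2+t(w_2^2-w_3^2)=0 .$$
Let $\phi$ be a root of $\phi^2=\phi+1$. One has $\phi^6\neq1$ in every characteristic other than 2.

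**Theorem 1.1** (see §5.1). *Every octic over $\Bbbk$ contains at most 176 conics. The octic $Y_\phi$ contains exactly 176.*

**Theorem 1.2** (see §5.2). *Let $\Bbbk=\mathbb C$. Then either $W(X)\le144$, or $X$ is projectively equivalent to one of the following surfaces, where the subscript is the number of conics:*

1. $X_{176}=Y_\phi$;
2. $X_{160}$, *given by*
$$\begin{aligned}w_0^2+w_1^2-w_2^2-w_3^2&=w_4^2-w_5^2,\\ w_0^2-w_1^2+w_2^2-w_3^2&=i(w_4^2+w_5^2),\\ w_0^2-w_1^2-w_2^2+w_3^2&=2w_4w_5;\end{aligned}$$
3. $X_{156}$, *given by*
$$w_0^2=w_3^2+\mu w_4w_5,\quad w_1^2=w_4^2+\mu w_5w_3,\quad w_2^2=w_5^2+\mu w_3w_4,\qquad\mu^3=-4.$$

By uniqueness, the first two are the octics with 176 and 160 conics found in [9]; the former was studied earlier by Bonnafé and Sarti [5]. We have not found the third in the literature.

**Corollary 1.3** (see §5.3). *A complex octic containing a line has at most 144 conics, and $Y_i$ attains this bound. Thus $N_8(2)=176$ and $N_8^*(2)=144$.*

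The example agrees with the entry $F_{384}$ in [9, Table 1], which has 32 lines and $96+48$ conics. We do not treat characteristic 2, and we make no uniqueness claim in positive characteristic.

### 1.2. Contents of the paper

In §2 we replace the Néron–Severi lattice by a definite lattice and group the conics into orbits of a reflection group. Both techniques are used by Degtyarev [7] for lines on double planes. Here the lattice has roots, and the orbits have different sizes.

The main tool, Proposition 2.3, is a weighted inequality for these orbits. When there are no roots, it reduces to the relative bound for equiangular lines [14], which Elkies applied to tritangents of sextics (see [7, §2.5]). Its proof projects in the space of symmetric matrices, as in Balla [1].

In §3 we identify the orbits with certain lines in the net of quadrics through $X$. This is an elementary aspect of Mukai's correspondence between octics and double planes [15]. In §4 we study discriminant curves containing at least two lines, and in §5 we prove the main results. No computer calculation is used.

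## 2. The reduction

### 2.1. Octics

Let $h\in NS(X)$ be the hyperplane class and $\rho$ the Picard rank. One has $\rho\le22$, and $\rho\le20$ over $\mathbb C$. We use two standard facts, see Saint-Donat [18, Theorems 5.2 and 7.2].

* The class $h$ is primitive. No class $v$ has $v^2=-2$, $v\cdot h=0$, and none has $v^2=0$, $v\cdot h=2$.
* Either $X$ is a *triquadric*, that is, a complete intersection of three quadrics, or there is a class $F$ with $F^2=0$, $F\cdot h=3$. In the latter case $X$ is called *special*.

By Riemann–Roch, a class $c$ with $c^2=-2$, $c\cdot h=2$ is effective, and its only effective representative is a conic. We identify conics with such classes.

### 2.2. The definite lattice

Let $V=h^\perp\subset NS(X)\otimes\mathbb R$, with the intersection form multiplied by $-1$. It is a Euclidean space of dimension $\rho-1$. The projections $\bar v\in V$ of classes $v\in NS(X)$ satisfy
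$$\langle\bar v,\bar v'\rangle=\tfrac18(v\cdot h)(v'\cdot h)-v\cdot v'.$$
For $i\in\mathbb Z/4$ put $M_i=\{\bar v: v\cdot h\equiv2i \bmod 8\}$. These sets are disjoint, since $h$ is primitive.

The union $M=M_0\cup M_2$ is an even lattice, and $M'=M_1\cup M_3$ is empty or a coset of $M$. One has $\langle M,M'\rangle\subset\mathbb Z$ and $\langle M',M'\rangle\subset\frac12+\mathbb Z$. By §2.1, $M_0$ has no *roots* (vectors of square 2), and $M'$ has no vectors of square $\frac12$.

Conics correspond bijectively to the vectors of square $\frac52$ in $M_1=-M_3$. Hence the set
$$\mathfrak C=\{u\in M':u^2=\tfrac52\}$$
has $2W$ elements.

**Lemma 2.1.** *The roots of $M$ are $\pm e_1,\dots,\pm e_k$, where the $e_a$ are pairwise orthogonal. For $u\in\mathfrak C$ one has $\langle u,e_a\rangle\in\{0,\pm1\}$. If $X$ is special, then $k\le9$.*

*Proof.* All roots lie in $M_2$. If $e'\ne\pm e$ are roots, then $e\pm e'$ are nonzero vectors of $M_0$. Both have square at least 4, so $\langle e,e'\rangle=0$.

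Next, $|\langle u,e\rangle|\le\sqrt5$, and $\langle u,e\rangle=\pm2$ would give $(u\mp e)^2=\frac12$.

Finally, $\bar F^2=\frac98$ and $\langle\bar F,e_a\rangle\in\frac12+\mathbb Z$ for all $a$. Bessel's inequality gives $\frac k8\le\frac98$. ∎

### 2.3. Orbits

The *support* of $u\in\mathfrak C$ is the set $S=\{a:\langle u,e_a\rangle\ne0\}$, and its *type* is $j=|S|$. Thus
$$u=\tfrac12\sum_{a\in S}\pm e_a+u_0,\qquad u_0\perp e_1,\dots,e_k,\qquad u_0^2=\tfrac12(5-j).$$
The reflections in the $e_a$ and the map $-\mathrm{id}$ generate a group acting on $\mathfrak C$. The *orbit* of $u$ is obtained by changing all signs, including that of $u_0$. The *weight* of an orbit is half its size, that is, the number of conics it represents.

**Lemma 2.2.** *The type of an orbit is $0,1,2,3$ or $5$, and its weight is $1,2,4,8$ or $16$, respectively. If $u,u'$ lie in distinct orbits, then*
$$|S\cap S'|+4\langle u_0,u_0'\rangle^2=1.\tag{2.1}$$

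*Proof.* If $j=4$, then $2u_0\in M$ is a root orthogonal to all roots, which is absurd. The weights are clear, as $u_0=0$ only for $j=5$.

If $\langle u,u'\rangle=\frac32$, then $u-u'$ is a root whose reflection takes $u$ to $u'$. It follows that $\langle u,u'\rangle=\pm\frac12$ for vectors in distinct orbits. Hence
$$\langle u_0,u_0'\rangle+\tfrac12\sum_{a\in S\cap S'}\pm1\in\{\pm\tfrac12\}$$
for every choice of signs, and (2.1) follows. ∎

Let $n_j$ be the number of orbits of type $j$, and put $m=n_5$. By (2.1), two supports share at most one element, and a support of type 5 meets all the others. We have
$$W=n_0+2n_1+4n_2+8n_3+16m,\qquad n_2+3n_3+10m\le\tbinom k2.\tag{2.2}$$
Three supports of type 5 cover at least 12 elements, so $m\le2$ for a special octic.

### 2.4. The main inequality

For an orbit $o$ with support $S_o$ and type $j$, put $D_o=(5-j)^2+j-1$. For $j=0,1,2,3,5$ this number is $24,16,10,6,4$.

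**Proposition 2.3.** *For all real numbers $\gamma,\psi_1,\dots,\psi_k$ one has*
$$\sum_o\frac1{D_o}\Bigl(\gamma+\sum_{a\in S_o}\psi_a\Bigr)^2\le\sum_a\psi_a^2-\gamma^2+\frac1{26-\rho}\Bigl(5\gamma+\sum_a\psi_a\Bigr)^2.$$

*Proof.* Let $P_a$ be the orthogonal projector onto $\mathbb Re_a$, and put
$$A_o=\sum_{a\in S_o}P_a+2u_0\otimes u_0,\qquad u\in o.$$
Then $\operatorname{tr}A_o=5$ and $\operatorname{tr}A_o^2=D_o+1$. By (2.1), $\operatorname{tr}A_oA_{o'}=1$ for $o\neq o'$.

Consider the space of pairs $(A,s)$, where $A$ is a symmetric operator on $V$ and $s\in\mathbb R$, with the form $\operatorname{tr}AA'-ss'$. This form has one negative square. The vector $\iota=(\mathrm{id},5)$ has square $\rho-26<0$, so $\iota^\perp$ is positive definite. The vectors $(A_o,1)$ lie in $\iota^\perp$, are pairwise orthogonal, and have squares $D_o$.

The assertion is Bessel's inequality for this orthogonal system and the projection of $(\sum\psi_aP_a,-\gamma)$ to $\iota^\perp$. ∎

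Put
$$\sigma=\sum_o\frac{48}{D_o}=2n_0+3n_1+\tfrac{24}5n_2+8n_3+12m,$$
and let $\sigma_a$ be the part of this sum coming from the orbits with $a\in S_o$.

**Corollary 2.4.**

1. *One has $\sigma\le252$. If $\rho\le20$, then $\sigma\le152$.*
2. *One has $\frac{25}{24}n_0+n_1+\frac9{10}n_2+\frac23n_3\le\frac14(25-k)(21-k)$.*
3. *If $\rho\le20$ and $\sigma_a\le s\le40$ for some $a$, then $\sigma\le152-(40-s)^2/(56-s)$.*

*Proof.* For (1) take $\gamma=1$, $\psi=0$. For (2) take $\gamma=5$ and all $\psi_a=-1$. For (3) take $\gamma=1$, $\psi_a=t$, and the other $\psi_b=0$. This gives
$$\sigma+(2t+t^2)\sigma_a\le152+80t+56t^2.$$
Now let $t=-(40-s)/(56-s)$, noting that $2t+t^2\le0$. ∎

## 3. The discriminant sextic

In §§3 and 4 the octic $X$ is a triquadric. The quadrics containing it form a net $\mathcal N\cong\mathbb P^2$, and the singular ones form the *discriminant* $\Delta\subset\mathcal N$.

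### 3.1. Nets of quadrics

The first two lemmas are classical, cf. [4].

**Lemma 3.1.** *A net of quadrics in $\mathbb P^5$ defines a smooth complete intersection if and only if $\Delta$ is a reduced sextic whose only singularities are nodes, each of them a quadric of corank 2. In this case the vertex of every singular quadric is disjoint from the base locus.*

*Proof.* By the Jacobian criterion, smoothness means that no vertex contains a base point. Let a quadric have a kernel $K$ of dimension $r$. At this point of the net, the determinant has no terms of degree less than $r$. Its term of degree $r$ is, up to a nonzero factor, the determinant of the net restricted to $K$.

For $r=1$ this term is nonzero exactly when $\mathbb P(K)$ is not a base point. For $r=2$ it has distinct linear factors exactly when $\mathbb P(K)$ contains no base point. For $r\ge3$ there is always a base point in $\mathbb P(K)$. ∎

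**Lemma 3.2.** *If $\Delta$ contains the lines $l_1=0,\dots,l_r=0$, then in suitable coordinates the matrix of the net is $\operatorname{diag}(l_1,\dots,l_r)\oplus A'$.*

*Proof.* Let $B+tB'$ be the pencil $l_1=0$, and let $v(t)$ span the kernel for general $t$. Differentiating $(B+tB')v(t)=0$ shows that $v(t)$ lies on all quadrics of the pencil. If the point $v(t)$ moved, the closure of its trajectory would meet a third quadric of the net, contradicting Lemma 3.1.

So $v$ is constant and does not lie on the third quadric. The splitting $\Bbbk v\oplus v^\perp$ defined by that quadric is orthogonal for the whole net. Repeat the argument in $v^\perp$. ∎

### 3.2. Nodes and roots

**Lemma 3.3.** *The nodes $a$ of $\Delta$ correspond bijectively to the pairs of roots $\pm e_a$. The plane of a conic $c$ lies in the quadric $q_a$ given by $a$ if and only if $\langle\bar c,e_a\rangle\ne0$.*

*Proof.* The quadric $q_a$ has rank 4. Projection from its vertex is a morphism $X\to\mathbb P^1\times\mathbb P^1$. It gives a decomposition $h=E+E'$ with $E^2=E'^2=0$ and $E\cdot h=4$. Put $e_a=\bar E=-\bar E'$; this is a root.

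The fibres of class $E$ are the sections of $X$ by the 3-spaces of one ruling of $q_a$. Each is a complete intersection of two quadrics in its 3-space, so it spans that space and has $h^0(\mathcal O)=1$. Hence $h^0(E)=2$, and $E$ determines $q_a$.

Conversely, any root is $\bar E$ for a class with $E^2=0$, $E\cdot h=4$. By Riemann–Roch, there are independent sections $s_1,s_2$ of $E$ and $s_1',s_2'$ of $h-E$. The linear forms $w_{ij}=s_is'_j$ give a nonzero quadric $w_{11}w_{22}-w_{12}w_{21}$ containing $X$. Its rank is at most 4, so it is some $q_a$. Its vertex is disjoint from $X$, so $s_1,s_2$ have no common zero, and $\bar E=\pm e_a$.

Finally, $\langle\bar c,e_a\rangle=1-c\cdot E$, and $c\cdot E$, $c\cdot E'$ are nonnegative with sum 2. So the product is nonzero exactly when $c$ lies in a fibre of one of the two fibrations. This means that its plane lies in a 3-space of $q_a$, which is the case for every plane contained in $q_a$. ∎

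### 3.3. Split lines

A line $L\subset\mathcal N$ is *split* if the equation of $\Delta$ restricts to a square on $L$, possibly zero. Its *support* is the set of nodes on it, and its *type* is their number. Components of $\Delta$ have type 5. All other split lines have type at most 3, and those of type 3 are called *triple lines*.

Let $L$ be split and not a component. It has even intersection multiplicity with $\Delta$ at each smooth point. At a node it has *odd* multiplicity with each of the two branches, because it is transversal to one of them. In particular, $L$ meets every linear component of $\Delta$ at a node.

**Proposition 3.4.** *There is a bijection between orbits and split lines that preserves supports. In particular, $m$ is the number of lines contained in $\Delta$.*

*Proof.* The quadrics of $\mathcal N$ containing the plane of a conic $c$ form a line $L(c)$. By Lemma 3.3, the nodes on $L(c)$ form the support of $\bar c$.

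Conversely, let a plane lie in the base locus of a pencil $L$. A third quadric cuts on it a plane curve of degree 2 contained in $X$. This curve has square $-2$ by adjunction, so it is a conic.

By Lemma 2.2, it now suffices to show that the number of planes in the base locus of $L$ is 16 if $L\subset\Delta$, is $2^j$ if $L$ is split of type $j\le3$, and is zero otherwise.

If $L\subset\Delta$, the base locus is a cone over an intersection of two quadrics in $\mathbb P^4$, by Lemma 3.2. The discriminant of this pencil has five simple roots. So the intersection is a smooth del Pezzo surface with 16 lines, and the cone contains exactly 16 planes.

Otherwise, let $L$ be spanned by $B,B'$, with $B$ nondegenerate. The planes in question are the $B$-Lagrangian subspaces of $\Bbbk^6$ invariant under the self-adjoint operator $B^{-1}B'$. Such a subspace is a sum of invariant Lagrangians in the generalized eigenspaces $H$. These eigenspaces correspond to the points of $L\cap\Delta$, and their dimensions are the intersection multiplicities. Hence $L$ must be split.

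Let $\dim H=2r$, and let $T$ be the nilpotent part of the operator on $H$. An invariant Lagrangian $U\subset H$ lies in $\ker T^r$. Hence it contains $(\ker T^r)^\perp=T^rH$.

At a smooth point of $\Delta$ there is one Jordan block, and $U=T^rH$ is the only solution.

At a node there are two blocks. The form $B$ does not vanish on $\ker T$, since otherwise the vertex would meet $X$. So one block has size 1. Then $\ker T^r/T^rH$ is a nondegenerate plane on which $T$ acts by zero. Its two isotropic lines give exactly two solutions. ∎

From now on we identify orbits with split lines.

### 3.4. Lines through a node

Let $n_j(a)$ be the number of split lines of type $j$ through a node $a$, and write $m_a=n_5(a)\le2$.

**Lemma 3.5.** *One has $2n_1(a)+n_2(a)\le26+2m_a-2k$.*

*Proof.* Let $\Delta'$ be $\Delta$ without its linear components through $a$. Projection from $a$ has total degree 4 on the normalization of $\Delta'$.

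This map is separable on each component. Otherwise $\operatorname{char}\Bbbk=3$, and it is purely inseparable of degree 3 on some component. That component is rational and has no node except possibly $a$, since both branches at such a node would have the same tangent. But it is a cubic, quartic or quintic with multiplicity 0, 1 or 2 at $a$, respectively, so its genus is 1, 3 or 5.

For $m_a=0,1,2$, the curve $\Delta'$ has degree $d=6,5,4$ and has $k'=k,\,k-5,\,k-9$ nodes. By the Hurwitz formula, the total ramification is at most
$$d(d-3)-2k'+8=26+2m_a-2k.$$
The fibre over a split line of type $j\in\{1,2\}$ has at most $j+1$ points, so it contributes at least $3-j$. ∎

## 4. Discriminants containing several lines

Write $\Delta=L_1+\dots+L_m+Q$, where $Q$ contains no lines, and put $p_{ij}=L_i\cap L_j$. Clearly $m\ne5$.

### 4.1. Six lines

The discriminant of $Y_t$ is
$$\Delta_t:\quad(x^2-t^2y^2)(y^2-t^2z^2)(z^2-t^2x^2)=0.$$
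It is nodal when $t\neq0$ and $t^6\ne1$, so $Y_t$ is smooth by Lemma 3.1. Rescaling and permuting the coordinates shows that, up to projective equivalence, $\Delta_t$ depends only on $\{t^6,t^{-6}\}$.

**Lemma 4.1.** *One has $W(Y_t)=176$ if $t^6=\phi^{\pm6}$, and $W(Y_t)=144$ otherwise. If $m=6$ and $W>144$, then $\Delta\cong\Delta_\phi$ and $W=176$.*

*Proof.* If $m=6$, a split line other than the $L_i$ passes through three nodes $p_{ab},p_{cd},p_{ef}$. Here $(ab,cd,ef)$ is a *syntheme*, that is, a partition of $\{1,\dots,6\}$ into pairs. Thus $W=96+8n_3$, where $n_3$ is the number of collinear synthemes.

For $\Delta_t$, the syntheme consisting of the three coordinate vertices is not collinear. The six synthemes containing exactly one vertex are collinear, because changing the sign of the corresponding coordinate interchanges the other two nodes. The remaining eight synthemes are
$$(t_1t_2:-t_2:1),\quad(1:-t_2t_3:-t_3),\quad(t_1:1:t_1t_3),\qquad t_i=\pm t.$$
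Their determinant is $1+4\tau-\tau^2$, where $\tau=t_1t_2t_3=\pm t^3$. Its roots are $\phi^3$ and $-\phi^{-3}$, and it cannot vanish for both signs of $\tau$. This proves the first assertion.

Now let $\Delta$ be any sextic with $m=6$ and $n_3\ge7$. Recall Sylvester's duality [6, Chapter 6]. There are six *totals*, that is, partitions of the 15 pairs into five synthemes. Each syntheme lies in exactly two totals, and this identifies the synthemes with the edges of the complete graph on the totals. Two synthemes share a pair if and only if their edges are disjoint.

Let $\Gamma$ be the graph formed by the collinear synthemes. Two adjacent edges can be written as $(12,34,56)$ and $(23,45,61)$. If both are in $\Gamma$, then so is $(14,25,36)$, by Pappus' theorem. This third edge is adjacent to the first two. The three do not lie in a common total, since the remaining six pairs form two triangles. So these edges form a triangle.

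Hence $\Gamma$ is a disjoint union of complete graphs. Having at least seven edges, it contains a $K_4$. After relabelling, all six synthemes sharing exactly one pair with $(12,34,56)$ are therefore collinear.

In particular, $p_{12}$ lies on the lines $p_{35}p_{46}$ and $p_{36}p_{45}$. The projective involution acting on $L_3,\dots,L_6$ as $(34)(56)$ preserves these two lines and acts nontrivially on each. So its centre is $p_{12}$, and its axis is $p_{34}p_{56}$. The same argument applies to $p_{34}$ and $p_{56}$.

Take these three points as coordinate vertices. The three involutions become sign changes, and after rescaling $\Delta=\Delta_t$ for some $t$. ∎

### 4.2. Four lines

**Lemma 4.2.** *If $m=4$, then either $W\le144$, or $W=160$ and $\Delta$ is projectively equivalent to*
$$(x+y+z)(x-y-z)(-x+y-z)(-x-y+z)(x^2+y^2+z^2)=0.\tag{4.1}$$
*Conversely, if $\Delta$ is this curve, then $W=160$.*

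*Proof.* Here $Q$ is a smooth conic. For $\{a,b,c,d\}=\{1,2,3,4\}$, a split line other than the $L_i$ is of one of two kinds. It is either a diagonal $p_{ab}p_{cd}$ tangent to $Q$, of type 2, or a triple line through $p_{ab}$, a point of $L_c\cap Q$ and a point of $L_d\cap Q$.

Call $p_{ab}$ *full* if it lies on two triple lines. Equivalently, the harmonic homology with centre $p_{ab}$ that preserves $Q$ interchanges $L_c$ and $L_d$. In this case $p_{cd}$ lies on the axis, which is the polar of $p_{ab}$. As $p_{cd}\notin Q$, the diagonal $p_{ab}p_{cd}$ is not tangent to $Q$.

If no node is full, then $W\le64+48+12$. If one, two or three are full, then $n_3\le9$ and $n_2\le2$, so $W\le144$.

If at least four are full, the corresponding transpositions generate the group $\mathfrak S_4$ of projective symmetries of the four lines. In the coordinates of (4.1) it consists of signed permutations, and its only smooth invariant conic is $x^2+y^2+z^2=0$. For this conic all six nodes are full, so $n_3=12$ and $n_2=0$. ∎

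### 4.3. Three lines

The next lemma is used for both $m=3$ and $m=2$.

**Lemma 4.3.** *Let $d=\deg Q\in\{3,4\}$. Let $L$ be a linear component of $\Delta$, and let $p$ be a node lying on all the other linear components and not on $L$. Assume that the $d$ lines joining $p$ to $L\cap Q$ are split. If $d=3$, none of them contains a node of $Q$. If $d=4$, the nodes of $Q$ on these lines are collinear.*

*Proof.* The point $p$ has multiplicity $d-3$ on $Q$. Take $p=(0:0:1)$ and $L=\{z=0\}$. Then
$$Q=f_d+f_{d-1}z+f_{d-2}z^2+f_{d-3}z^3,$$
where the $f_i$ are binary forms in $x,y$, the roots of $f_d$ are simple, and $f_{d-3}\ne0$.

The line given by a root of $f_d$ is split exactly when $f_{d-2}^2-4f_{d-1}f_{d-3}$ vanishes at that root. So this form equals $\kappa f_d$ for a constant $\kappa$, which is zero if $d=3$. Hence
$$4f_{d-3}Q=f_d\,(4f_{d-3}-\kappa z)+z\,(2f_{d-3}z+f_{d-2})^2.$$

Let $N$ be a node of $Q$ on one of the $d$ lines. At $N$ we have $z\ne0$, $f_d=0$ and $df_d\ne0$. The second summand vanishes at $N$, hence vanishes to second order. Therefore $4f_{d-3}-\kappa z$ vanishes at $N$. This expression is a nonzero constant if $d=3$ and a nonzero linear form if $d=4$. ∎

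**Lemma 4.4.** *If $m=3$, then either $W\le140$, or $W=156$ and $\Delta$ is projectively equivalent to*
$$xyz(x^3+y^3+z^3)=0.\tag{4.2}$$
*Conversely, if $\Delta$ is this curve, then $W=156$.*

*Proof.* Let the three lines be $xyz=0$. The cubic $Q$ has at most one node. Any other split line either joins a vertex to a point of $Q$ on the opposite side, or passes through three points of $Q$, one on each side.

By Lemma 4.3, the lines of the first kind through a given vertex have total weight at most 12. If $b$ is the number of lines of the second kind, then $W\le84+8b$. So we may assume $b\ge8$.

Write the points of $Q$ on the sides as $(0:-\xi:1)$, $(1:0:-\eta)$, $(-\zeta:1:0)$. Here $\xi,\eta,\zeta$ run over three-element sets $A,B,C\subset\Bbbk^\times$, and collinearity means $\xi\eta\zeta=1$.

Since $b\ge8$, two elements $\xi\in A$ satisfy $\xi B=C^{-1}$. Their ratio stabilizes $B$. So $B$ and $C$ are cosets of the group of cube roots of unity, which must have order 3. The third element of $A$ occurs in some solution, so $A$ is a coset too and $b=9$.

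After rescaling, $Q=x^3+y^3+z^3+\lambda xyz$. The nine lines through the vertices are all split if $\lambda=0$, and none is split otherwise. This gives $W=156$ or $W=120$, respectively. ∎

### 4.4. Two lines

**Lemma 4.5.** *If $m=2$, then $W\le148$. If moreover $Q$ is irreducible, then $W\le144$.*

*Proof.* Let $Q$ have $\delta\le4$ nodes, so that $k=9+\delta$. No three of them are collinear. A split line other than $L_1,L_2$ either joins a point of $L_1\cap Q$ to a point of $L_2\cap Q$, or passes through $a=p_{12}$.

Fix $p\in L_1\cap Q$. Of the four lines joining $p$ to $L_2\cap Q$, either at most three are split, or at most two are triple (Lemma 4.3). Their total weight is thus at most 24. The lines of the first kind contribute at most 96 in all.

For the second kind we have $n_2(a)+2n_3(a)\le\delta$, and Lemma 3.5 gives $2n_1(a)+n_2(a)\le12-2\delta$. So their total weight is at most $12+2\delta-n_2(a)\le20$.

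If $Q$ is irreducible, then $\delta\le3$. The weight is even, and the value 18 would require $\delta=3$, $n_2(a)=0$ and $2n_3(a)=3$. Hence it is at most 16. Adding 32 for $L_1$ and $L_2$ completes the proof. ∎

## 5. Proofs of the main results

### 5.1. Proof of Theorem 1.1

Sharpness is part of Lemma 4.1. We always have $m\le6$, by §2.3 and Proposition 3.4. If $\rho\le20$, in particular over $\mathbb C$, Corollary 2.4(1) gives at once
$$W\le\sigma+4m\le152+24=176 .$$
The rest of the proof is needed only for $\rho>20$, but it is valid for all $\rho$.

**The case $k\le9$.** If $k\le5$, then (2.2) and Corollary 2.4(1) give
$$W\le\tfrac23\sigma+\tfrac45n_2+\tfrac83n_3+8m\le168+\tfrac89\tbinom k2<177.$$
If $6\le k\le9$, then (2.2) and Corollary 2.4(2) give
$$W\le\tfrac12(25-k)(21-k)+\tfrac{11}5n_2+\tfrac{20}3n_3+16m\le\tfrac12(25-k)(21-k)+\tfrac{20}9\tbinom k2\le176.$$

Now let $k\ge10$. By Lemma 2.1, $X$ is a triquadric, and by §4 we may assume $m\le1$.

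**The case $m=1$.** The quintic $Q$ has $\delta\le7$ nodes. At each of the five points $a\in L_1\cap Q$,
$$2n_1(a)+n_2(a)\le18-2\delta,\qquad n_2(a)+2n_3(a)\le\delta.$$
So the split lines through $a$ other than $L_1$ have total weight at most $18+2\delta\le32$. Hence $W\le16+5\cdot32=176$.

It remains to treat $m=0$. Then either $k=10$, or $\Delta$ is a conic and a trinodal quartic, or two nodal cubics, or three conics.

**The case $m=0$, $k=10$.** By Corollary 2.4(2),
$$W\le\tfrac{165}4+n_1+\tfrac{31}{10}n_2+\tfrac{22}3n_3\le\tfrac{165}4+\sum_a\Bigl[\tfrac12\bigl(2n_1(a)+n_2(a)\bigr)+\tfrac{11}9\bigl(n_2(a)+2n_3(a)\bigr)\Bigr].$$
The two expressions in parentheses are at most 6 and 9, respectively. They have the same parity, so one of these bounds is strict. Each summand is thus at most $\frac{27}2$, and $W<177$.

**A conic $C$ and a trinodal quartic $R$.** By the parity rule of §3.3, a split line is either a chord joining two of the eight points of $C\cap R$, or a tangent to $C$ avoiding these points.

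There are 28 chords. At most 12 of them are triple, as each node of $R$ lies on at most four. So the chords contribute at most 160.

There are at most two tangents to $C$ through each node of $R$. These tangents have type 1 or 2 and contribute at most 12. In particular, $n_3\le12$.

We claim that $n_0\le4$. The Cremona transformation centred at the nodes of $R$ turns $R$ into a smooth conic $q=0$ avoiding the three fundamental points. A split line of type 0 becomes a conic through these points cutting an even divisor on $q=0$. It therefore has an equation $q-\ell^2=0$ with $\ell$ linear. The conditions $\ell^2=q$ at three non-collinear points leave four choices for $\pm\ell$. Hence $W\le160+12+4=176$.

**Two nodal cubics.** A split line contains an odd number of the nine common points, so $n_0=0$. A triple line contains either three common points or both nodes of the cubics. Thus $n_3\le12+1$.

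A line of type 2 passes through the node of one of the cubics, so $n_2\le8$ by Lemma 3.5. Summing that lemma over all nodes gives $2n_1+2n_2\le44$. Hence $W\le44+16+104=164$.

**Three conics $C_1,C_2,C_3$.** Two smooth conics have at most four common tangents, so $n_0\le4$. Lemma 3.5 gives $2n_1+2n_2\le24$. A triple line contains one point of each of the three sets $C_i\cap C_j$, so $n_3\le16$. We show that $n_3\le15$, which yields $W\le4+48+120=172$.

Suppose that $n_3=16$. Let $\tau_1,\dots,\tau_4$ be the involutions of $C_1$ centred at the points of $C_2\cap C_3$. Each maps $B=C_1\cap C_2$ to $C_1\cap C_3$, and no two agree at a point of $B$. So for $i\ne j$ the product $\tau_i\tau_j$ permutes $B$ without fixed points and has order 2 or 4.

Four distinct involutions in $PGL_2(\Bbbk)$ cannot commute pairwise. We may therefore assume that $g=\tau_1\tau_2$ has order 4. The only permutations of $B$ disagreeing everywhere with both $\mathrm{id}$ and $g$ are $g^2$ and $g^3$, so $\tau_1\tau_3$ is one of them.

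Then $\tau_1,\tau_2,\tau_3$ all invert $g$, and hence interchange its two fixed points. Their centres are thus three collinear points of $C_2$, a contradiction. ∎

### 5.2. Proof of Theorem 1.2

Now $\sigma\le152$. Assume that $W\ge145$. Comparing coefficients gives
$$W\le\tfrac56\sigma+6m+\tfrac43n_3.\tag{5.1}$$

**Special octics.** Here $k\le9$ and $m\le2$. By (2.1), for $m=0,1,2$ we have $n_3\le12,\,6,\,0$, respectively. In each case (5.1) gives $W<143$. So $X$ is a triquadric.

**The case $m=0$.** By (5.1), $n_3\ge14$. If $k\le10$, each node lies on at most four triple lines, so $n_3\le13$. If $k=11$, then $n_3\le13$ by §5.1. So $\Delta$ consists of three conics, and $n_3\le15$.

Proposition 2.3 with $\gamma=8$ and all $\psi_a=-1$ reads
$$\tfrac83n_0+\tfrac{49}{16}n_1+\tfrac{18}5n_2+\tfrac{25}6n_3\le\tfrac{236}3.$$
Hence $\frac9{10}W\le\frac{236}3+\frac{91}{30}n_3$ and $W<138$, a contradiction.

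If $m\ge1$, then $n_0=0$. So $W$ is even and $W\ge146$.

**The case $m=1$, $Q$ reducible.** Then $Q$ is a conic and a cubic, and it has at most seven nodes. Each of the three points of $L_1$ on the cubic lies on at most three triple lines. A triple line through one of the two points of $L_1$ on the conic must pass through a node of the cubic.

If the cubic is smooth, then $n_3\le9$, and (5.1) gives $W<145$.

Otherwise $n_3\le11$. The node $a$ of the cubic lies on at most two triple lines and at most three other split lines. Thus $\sigma_a\le30.4$, and Corollary 2.4(3) gives $\sigma\le148.4$. Again (5.1) gives $W<145$.

**The case $m=1$, $Q$ irreducible.** Let $Q$ have $\delta\le6$ nodes. Then $n_2+2n_3\le5\delta$, and so
$$3W=2\sigma+24+8n_3+\tfrac{12}5n_2\le2\sigma+24+12\delta+\tfrac{16}5n_3.\tag{5.2}$$
If $\delta\le5$, then $n_3\le10$ and $W\le140$.

Suppose that $\delta=6$ and $n_3\le12$. Some node $a$ of $Q$ lies on at most four triple lines, and it lies on at most five split lines in all. Then $\sigma_a\le36.8$, so $\sigma\le152-\frac8{15}$. Now (5.2) gives $W<146$.

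Hence $\delta=6$ and $n_3\ge13$. At least three points of $L_1\cap Q$ then lie on three triple lines each. Take $L_1$ as the line at infinity, and choose affine coordinates in which the three pencils are $x=\mathrm{const}$, $y=\mathrm{const}$ and $x+y=\mathrm{const}$.

The pencils define three disjoint perfect matchings of the six nodes of $Q$. The first two form a hexagon, so the nodes, numbered from 1 to 6, are
$$(x_1,y_1),\ (x_1,y_2),\ (x_2,y_2),\ (x_2,y_3),\ (x_3,y_3),\ (x_3,y_1),$$
with distinct $x_i$. Up to a cyclic shift of the indices, the third matching is $(13,25,46)$ or $(14,25,36)$.

In the former case
$$x_1+y_1=x_2+y_2,\quad x_1+y_2=x_3+y_3,\quad x_2+y_3=x_3+y_1.$$
Adding these equations gives $x_1=x_3$, which is false.

In the latter case translate so that $x_1=y_3=0$. Then $y_1=x_2$ and $y_2=x_3$, and all six nodes lie on the conic
$$x^2+xy+y^2-(x_2+x_3)(x+y)+x_2x_3=0.$$
This contradicts Bézout's theorem for the irreducible quintic $Q$.

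**The case $m=2$.** By Lemma 4.5, $Q=C_1+C_2$ consists of two conics. A split line through a point of $C_1\cap C_2$ is transversal to both conics, so it contains a further node on each.

Such a line either passes through $p_{12}$ and a second point of $C_1\cap C_2$, or joins a point of $L_1\cap C_i$ to a point of $L_2\cap C_{3-i}$. There are at most 2 and 8 such lines, respectively. They are all triple, and every triple line is among them.

Thus $n_3\le10$, and the sum of $\sigma_a$ over $a\in C_1\cap C_2$ is at most 96. Some $\sigma_a$ is at most 24, so $\sigma\le144$ by Corollary 2.4(3). Then (5.1) gives $W<146$, a contradiction.

**The remaining cases.** Thus $m\ge3$. By Lemmas 4.1, 4.2 and 4.4, $\Delta$ is $\Delta_\phi$, (4.1) or (4.2), and $W=176$, $160$ or $156$, respectively.

These curves are the discriminants of the three nets in Theorem 1.2. All three matrices are block diagonal and have corank 2 at the nodes, so the surfaces are smooth by Lemma 3.1.

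It remains to show that $\Delta$ determines $X$. By Lemma 3.2, we need only consider the block $A'$, a symmetric determinantal representation of $Q$. For six lines this block is absent. For a smooth conic it is unique up to congruence.

For a smooth cubic, the congruence classes of such representations correspond naturally to the three points of order 2 of its Jacobian [12, §4.1]. The automorphism $z\mapsto e^{2\pi i/3}z$ of (4.2) permutes these points cyclically. Hence $X$ is unique up to projective equivalence in all three cases. ∎

### 5.3. Proof of Corollary 1.3

The octics with 176 and 160 conics in [9, Theorem 1.2 and Table 1] have no lines. By Theorem 1.2, they are $X_{176}$ and $X_{160}$.

A line on $X_{156}$ would project to a line $a_3w_3+a_4w_4+a_5w_5=0$ in the plane with coordinates $w_3,w_4,w_5$. The three right-hand sides of the equations of $X_{156}$ would restrict to squares on it. This means that
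$$a_3^2=-\tfrac4\mu a_4a_5,\qquad a_4^2=-\tfrac4\mu a_5a_3,\qquad a_5^2=-\tfrac4\mu a_3a_4.$$
Since $-64/\mu^3=16\ne1$, multiplying these equations gives $a_3a_4a_5=0$. They then force $a_3=a_4=a_5=0$. So $X_{156}$ has no lines either.

Finally, $Y_i$ has 144 conics by Lemma 4.1. It contains the line parametrized by linear forms $w_j(r,s)$ with
$$(w_0^2,\dots,w_5^2)=\bigl(2r^2,\,-2s^2,\,-i(r+s)^2,\,-i(r-s)^2,\,i(r+is)^2,\,-i(r-is)^2\bigr).\qquad∎$$
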